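# Exact Neutrino Floors for General Dark Matter Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent neutrino scattering is an irreducible background for direct dark matter (DM) searches. When only the normalizations of the neutrino fluxes are uncertain, it produces a "fog" that a large enough exposure overcomes, and momentum-dependent or inelastic signals are not degenerate with it. In this work we show that both conclusions change once the flux may vary within a band in neutrino energy, however narrow. We construct the flux deformation that reproduces a given DM spectrum exactly, for general interactions, mediator masses and mass splittings. For a single target nuclide this gives a closed formula for a cross section $\sigma_*>0$ below which no analysis of the recoil spectrum can discover DM at any exposure. The discovery limit converges to $\sigma_*$. Under a non-degeneracy condition its excess falls as the power $-2/9$ or $-1/7$ of the exposure, with coefficients that we compute. The only exception to the existence of the floor is a signal that fills a diffraction zero of the background. We also show that two separate targets remove the floor, and we find their optimal asymptotic discovery limit, which does not depend on the flux uncertainty.

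## 1 Introduction

Direct detection experiments search for nuclear recoils caused by DM particles in the Galactic halo. The largest of them now also record recoils caused by solar neutrinos [1]. It is therefore important to know which DM signals can be separated from neutrinos in principle.

The standard measure is the discovery limit, computed with one uncertain normalization for each neutrino source [2, 3]. Dent et al. [4] applied it to non-relativistic effective operators. Gelmini, Takhistov and Witte [5] simulated a broad set of single-mediator interactions in five targets. They found that only momentum-independent cross sections are degenerate with the nominal neutrino spectra, and that inelastic scattering lifts the degeneracy. Even in the degenerate cases the spectra differ slightly, so the limit eventually falls again as the inverse square root of the exposure [3]. This led O'Hare [6] to describe the floor as the edge of a fog, a behavior derived analytically by Tang and Zhang [7]. It remains the accepted picture [8].

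Later refinements include uncertainties in the halo [9] and in the neutrino cross section [7, 8, 10], as well as new fluxes that resemble DM [11]. The closest work to ours is that of Gaspert, Giampa and Morrissey [12], who varied the shape of the atmospheric flux numerically and found a small loss of sensitivity for the detectors they considered. To our knowledge, the large-exposure discovery limit with an uncertain flux shape has not been determined.

In this paper we determine it analytically for all the cross sections of Ref. [5]. We address four questions: *(i)* which DM spectra are exactly neutrino spectra, *(ii)* what is the smallest cross section that can ever be discovered, *(iii)* how quickly is it approached, and *(iv)* what can several targets achieve without knowledge of the flux.

We borrow several ideas. Differentiating a recoil spectrum to recover the incident distribution, and comparing targets to eliminate that distribution, come from halo-independent DM analyses [13]. Neutrino fluxes have been unfolded from mock recoil data in Refs. [14]. Testing a convex hypothesis through its closest member, and obtaining rates by local rescaling, are established statistical methods [15].

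The paper is arranged as follows. Secs. 2 and 3 put the signal and the background in a common form. Sec. 4 derives the degeneracies and discovery limits, and Sec. 5 summarizes them. The appendices contain the longer statistical arguments.

## 2 Dark Matter Signal

### 2.1 Kinematics and halo

A nuclide of mass $m_T$ that receives momentum $q$ recoils with energy $E_R$. We use the variable

$$x=q^2/4=m_TE_R/2 .$$

Let $m_\chi$ be the DM mass, and let $\mu_T$ and $\mu_N$ be its reduced masses with the nuclide and with a nucleon. Let $\delta$ be the mass splitting, which is zero for elastic scattering. The minimum DM speed for a given recoil is

$$v_{\min}(x)=\left|\frac{\sqrt x}{\mu_T}+\frac{\delta}{2\sqrt x}\right| . \tag{2.1}$$

Let $\bar f(v)$ be the laboratory velocity distribution averaged over directions. We assume only that it is Lipschitz and has a finite maximum speed $v_{\max}$. With $y=v_{\min}^2$, define

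$$\eta_n(y)=4\pi\int_{\sqrt y}^\infty v\,\bar f(v)\,(v^2-y)^n\,dv ,\qquad \eta_0'=-2\pi\bar f(\sqrt y),\qquad \eta_1'=-\eta_0 . \tag{2.2}$$

For explicit formulas we use the Standard Halo Model (SHM) of Ref. [5]. It has $\rho_\chi=0.3$ GeV/cm³, $(v_0,v_\odot,v_{\rm esc})=(220,232,533)$ km/s and normalization $N_{\rm esc}=0.992$. Write $s$, $s_\odot$, $s_{\rm esc}$ for speeds in units of $v_0$. The angular average of the boosted, truncated Maxwellian is

$$\bar f(v)=\frac{G(s)}{4\pi^{3/2}N_{\rm esc}v_0^3\,s_\odot s},\qquad G(s)=e^{-(s-s_\odot)^2}-e^{-\min(s+s_\odot,\,s_{\rm esc})^2} \tag{2.3}$$

for $s<s_{\rm esc}+s_\odot$, and zero otherwise. This function is Lipschitz despite the sharp Galactic cutoff.

### 2.2 Interactions

Each cross section in Ref. [5] can be written as

$$\frac{d\sigma_T}{dE_R}=\sigma\,\frac{m_T}{2\mu_N^2v^2}\left[S_0(x)+S_1(x)\,(v^2-v_{\min}^2)\right], \tag{2.4}$$

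where $\sigma$ is the reference cross section. The functions $S_0,S_1\ge0$ are smooth for $x>0$ and contain the propagator and the nuclear responses. The rate per unit target mass is

$$\frac{dR_\chi}{dE_R}=\frac{\sigma\rho_\chi}{2m_\chi\mu_N^2}\,(S_0\eta_0+S_1\eta_1). \tag{2.5}$$

As in Ref. [5], the mass, charge and weak form factors are all taken to be the Helm form factor $F$. Table 1 lists the cases in which both $S_i$ are proportional to $F^2$. Our discovery limits also cover spin-dependent and magnetic responses.

| Interaction | $S_0/F^2$ | $S_1/F^2$ |
|---|---|---|
| Spin-independent (SI), millicharge | $1$ | $0$ |
| Electric dipole (ED), pseudoscalar–scalar (PS-S) | $x$ | $0$ |
| Axial-vector–vector (AV-V), spinless target | $0$ | $1$ |
| Anapole, spinless target | $0$ | $x^2$ |
| Magnetic dipole (MD), spinless target | $x^2$ | $x$ |

**Table 1.** Each entry is multiplied by a positive constant and by $(4x+M^2)^{-2}$, where $M$ is the mediator mass.

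## 3 Neutrino Background

### 3.1 Flux uncertainty

Let $\bar\phi(E)$ be the nominal flux summed over sources and flavors, with finite integral. We call a flux $\phi$ *allowed* if

$$|\phi(E)-\bar\phi(E)|\le\Delta(E). \tag{3.1}$$

The half-width $\Delta$ is piecewise continuous and bounded away from zero on compact intervals of $E>0$. It is at most a fraction $\xi<1$ of the continuous part of $\bar\phi$, and may be arbitrarily small. We hold the solar lines fixed, since varying them could only raise the discovery limits.

### 3.2 Coherent scattering

The Standard Model rate, at the order used in Refs. [2–7], is

$$\frac{dR_\nu}{dx}=a(x)\,K\phi(x),\qquad a=\frac{G_F^2Q_w^2F^2}{2\pi m_T},\qquad K\phi(x)=\int_{\sqrt x}^\infty\phi(E)\left(1-\frac{x}{E^2}\right)dE , \tag{3.2}$$

where $Q_w$ is the weak charge. We write $\bar g=K\bar\phi$. The operator $K$ does not depend on the target, and two differentiations invert it:

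$$\phi(E)=2E^3\,(K\phi)''(E^2). \tag{3.3}$$

Conversely, suppose that $u$ has a Lipschitz derivative for $x\ge x_1>0$ and vanishes at large $x$. Taylor's formula gives $u(x)=\int_x^\infty(x'-x)u''(x')\,dx'$. Substituting $x'=E^2$, we find

$$u=K\!\left[2E^3u''(E^2)\right]\qquad\text{for }x\ge x_1 . \tag{3.4}$$

## 4 Detection

### 4.1 Experimental configurations

We consider an ideal detector with exposure $\mathcal E$. It records the energy of every recoil in a window $W=[x_1,x_2]$, with $0<x_1<x_2<\infty$. As in Ref. [5], times and directions are not used. Until Sec. 4.5 the target is a single nuclide. This describes the argon, sodium and iodine configurations of that work.

The events form a Poisson process with intensity $\mathcal E\,a\,(K\phi+\sigma h)$, where

$$h=\kappa\,\frac{S_0\eta_0+S_1\eta_1}{F^2},\qquad \kappa=\frac{2\pi\rho_\chi}{G_F^2Q_w^2\,m_\chi\mu_N^2}. \tag{4.1}$$

We assume $h\not\equiv0$ on $W$, and call the signal *regular* if $h'$ is Lipschitz there.

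By Eqs. (2.1) and (2.2), both $\eta_n$ have Lipschitz derivatives as functions of $x$. Hence **every interaction (2.4), elastic or inelastic, is regular if $F$ has no zero in $W$**. This holds in the windows up to 50 keV of Ref. [5], because the first zero lies near 100 keV for xenon and iodine, and higher for lighter nuclei. The interactions in Table 1 are regular in any window.

### 4.2 Matching DM and neutrino recoil spectra

We define the *equivalent flux* of a DM signal by

$$\psi(E)=2E^3h''(E^2). \tag{4.2}$$

For a regular signal it is bounded on the window. If the window extends past the DM endpoint, Eq. (3.4) shows that adding $\sigma\psi$ to the neutrino flux has exactly the same effect as adding DM. In general $\psi$ takes both signs. When $\psi\ge0$, the DM spectrum is by itself a physical neutrino spectrum.

**Result 1.** *Consider elastic scattering with $S_0/F^2$ and $S_1/F^2$ non-increasing and convex in $x$. If $S_0=0$, or if $\bar f$ is non-increasing, then $\psi\ge0$ for every DM mass. In the SHM, $\bar f$ is non-increasing whenever $v_\odot^2\le\frac32v_0^2$ and $v_{\rm esc}\ge2v_\odot$.*

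*Proof.* Here $y=x/\mu_T^2$. By Eq. (2.2), $\eta_1$ is always non-increasing and convex. So is $\eta_0$ if $\bar f$ is non-increasing. Products of non-negative, non-increasing convex functions are convex, so $h''\ge0$.

In the SHM, $\bar f\propto e^{-s^2}\sinh(2s_\odot s)/s$ for $s<s_{\rm esc}-s_\odot$. The inequality $\coth t-1/t\le t/3$ gives

$$\frac{d\ln\bar f}{ds}\le-2s\left(1-\tfrac23s_\odot^2\right)\le0 .$$

For $s\ge s_{\rm esc}-s_\odot\ge s_\odot$, both $G$ and $1/s$ decrease. ∎

The parameters of Sec. 2.1 satisfy both conditions. Result 1 therefore covers the SI, millicharge and AV-V entries of Table 1 for any $M$, and all the other entries for $M=0$. The restriction of the degeneracy to momentum-independent cross sections [4, 5] is thus specific to the nominal flux shapes.

Two cases are especially simple. A contact SI interaction has $S_0=A^2F^2$, and a light-mediator anapole on a spinless target has $S_1=4Z^2F^2$. With $v=E/\mu_T$,

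$$\psi_{\rm SI}=-\frac{2\pi\kappa A^2}{\mu_T}\,v^2\bar f'(v),\qquad \psi_{\rm Ana}=\frac{16\pi\kappa Z^2}{\mu_T}\,v^3\bar f(v). \tag{4.3}$$

In particular, an anapole particle of speed $v$ gives the same spectral shape as a neutrino of energy $\mu_Tv$.

In the SHM, Eq. (2.3) gives

$$\psi_{\rm SI}(E)=\frac{\kappa A^2}{2\sqrt\pi\,N_{\rm esc}\,\mu_Tv_0v_\odot}\;P\!\left(\frac{E}{\mu_Tv_0}\right),\qquad P=G-sG' . \tag{4.4}$$

For $|s-s_{\rm esc}|<s_\odot$,

$$P(s)=[1+2s(s-s_\odot)]\,e^{-(s-s_\odot)^2}-e^{-s_{\rm esc}^2}.$$

At smaller $s$ this expression bounds $P$ from above. Its derivative is $2s[1-2(s-s_\odot)^2]e^{-(s-s_\odot)^2}$. It follows that $P$ has a unique global maximum, $P_{\max}=2.11$, at

$$E_{\rm peak}=\mu_T\left(v_\odot+v_0/\sqrt2\right)=1.29\ {\rm MeV}\times(\mu_T/{\rm GeV}). \tag{4.5}$$

As a check, Ref. [3] found that $m_\chi=6$ GeV and $\sigma=4.4\times10^{-45}$ cm² in germanium resemble a $^8$B flux of $5.7\times10^6$ cm⁻² s⁻¹. Taking $\sin^2\theta_W=0.2387$, Eq. (4.4) gives an equivalent flux of $4.6\times10^6$ cm⁻² s⁻¹, peaked at 7.1 MeV.

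### 4.3 Discovery limits

We keep the $3\sigma$, 90% criterion of Ref. [5], but optimize over all statistical tests. A cross section $\sigma$ is *discoverable* if some test

- claims a signal with probability at most $\alpha=0.00135$ when there is no DM, for every allowed flux, and
- claims a signal with probability at least $1-\beta=0.9$ for cross section $\sigma$ and flux $\bar\phi$.

The discovery limit $\sigma_{\rm DL}(\mathcal E)$ is the infimum of the discoverable cross sections. The corresponding normal quantiles are $z_\alpha=3$ and $z_\beta=1.28$.

#### 4.3.1 The floor

Let $J_0=h(x_2)-x_2h'(x_2)$ and $J_1=-h'(x_2)$. Define

$$\sigma_{\rm in}=\operatorname*{ess\,inf}_{E^2\in W}\frac{\Delta(E)}{|\psi(E)|},\qquad 
\sigma_{\rm out}=\inf_{(b_0,b_1)\neq0}\frac{\int_{\sqrt{x_2}}^\infty\Delta(E)\,|b_0+b_1/E^2|\,dE}{|b_0J_0+b_1J_1|}, \tag{4.6}$$

and $\sigma_*=\min(\sigma_{\rm in},\sigma_{\rm out})$. If the window extends past the DM endpoint, then $J_0=J_1=0$ and $\sigma_*=\sigma_{\rm in}$.

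**Result 2.** *For every regular signal, $0<\sigma_*<\infty$ and the following hold.*

*(a) If $\sigma\le\sigma_*$, no test of level $\alpha$ has power above $\alpha$, at any exposure.*

*(b) At every exposure,*

$$\sigma_{\rm DL}(\mathcal E)\ \ge\ \sigma_*+\frac{2.37}{\sqrt{\mathcal E I_0}},\qquad I_0=\int_W\frac{a\,h^2}{\bar g}\,dx . \tag{4.7}$$

*(c) $\sigma_{\rm DL}(\mathcal E)\to\sigma_*$ as $\mathcal E\to\infty$.*

*Proof.* Let $\varphi=\phi-\bar\phi$. The equality $K\varphi=\sigma h$ holds on $W$ exactly when the second derivatives agree on $W$ and the values and slopes agree at $x_2$. That is,

$$\varphi=\sigma\psi\ \ \text{for }E^2\in W,\qquad \int_{\sqrt{x_2}}^\infty\varphi\,dE=\sigma J_0,\qquad \int_{\sqrt{x_2}}^\infty\frac{\varphi}{E^2}\,dE=\sigma J_1 . \tag{4.8}$$

The first condition is compatible with $|\varphi|\le\Delta$ exactly when $\sigma\le\sigma_{\rm in}$.

The attainable pairs of integrals in Eq. (4.8) form a compact convex set in the plane, whose support function is the numerator of $\sigma_{\rm out}$. So the last two conditions can be met exactly when $\sigma\le\sigma_{\rm out}$.

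This support function is positive on the unit circle and $\psi$ is bounded, so $\sigma_*>0$. Since $h\not\equiv0$, the quantities $\psi,J_0,J_1$ cannot all vanish, so $\sigma_*<\infty$.

(a) For $\sigma\le\sigma_*$, an allowed flux without DM gives the same Poisson process as the nominal flux with DM.

(b) For $\sigma>\sigma_*$, take the allowed background $\lambda_0=a(\bar g+\sigma_*h)$ and the alternative $\lambda_1=a(\bar g+\sigma h)$. By Eq. (A.1), discovery requires

$$5.62\le\mathcal E\int\frac{(\lambda_1-\lambda_0)^2}{\lambda_0}\,dx\le\mathcal E\,(\sigma-\sigma_*)^2I_0 .$$

(c) The set $\mathcal U=\{K\varphi|_W:|\varphi|\le\Delta\}$ is convex. It is compact in the uniform norm, by weak compactness of the band and equicontinuity. For $\sigma>\sigma_*$ it does not contain $\sigma h$.

Let $u_*$ be the point of $\mathcal U$ closest to $\sigma h$ in $L^2(a\,dx)$, and put $w=\sigma h-u_*$. Convexity gives

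$$\int a\,w\,(\sigma h-u)\,dx\ge\int a\,w^2dx>0\qquad\text{for all }u\in\mathcal U .$$

The mean of $\sum_{\rm events}w(x_i)$ with DM thus exceeds its mean under every allowed background by at least a constant times $\mathcal E$. Its variance is uniformly $O(\mathcal E)$. By Chebyshev's inequality, $\sigma$ is discoverable at large exposure. ∎

Parts (a) and (b) remain valid if the recoils in $W$ are smeared, binned, partly lost or mixed with other backgrounds. Each of these operations could be carried out on the ideal data as part of a test.

The hard edge of the band is also not essential to the existence of a floor. Suppose instead that the likelihood carries a penalty $\chi^2[\varphi]$. A deformation obeying Eq. (4.8) fits the expected (Asimov) data exactly. Its penalty therefore bounds the profile likelihood statistic of those data at every exposure.

For SI scattering in the SHM, with the endpoint inside the window, Eqs. (4.4) and (4.6) give

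$$\sigma_*=1.87\times10^{-51}\,{\rm cm}^2\;\frac{Q_w^2}{A^2}\;\frac{m_\chi\mu_N^2\mu_T}{{\rm GeV}^4}\;\inf_{E^2\in W}\frac{\Delta(E)/({\rm cm^{-2}s^{-1}MeV^{-1}})}{P(E/\mu_Tv_0)} . \tag{4.9}$$

As an illustration, take argon with $m_\chi=100$ GeV and a 10–300 keV window. The relevant neutrino energies are 14–69 MeV. A constant $\Delta=0.02$ cm⁻² s⁻¹ MeV⁻¹ in this range is of the order of 20% of the atmospheric flux. It gives $\sigma_*=1.2\times10^{-50}$ cm².

#### 4.3.2 Approach to the floor

Suppose that $\sigma_{\rm in}<\sigma_{\rm out}$, and define

$$d(x)=\frac{\Delta(\sqrt x)}{2x^{3/2}},\qquad r(x)=\frac{\sigma_*h''(x)}{d(x)} .$$

Then $|r|\le1$ is the fraction of the band used by the signal at the floor. Assume that $|r|$ is bounded away from 1 outside every neighborhood of a single point $x_0$, at which $d$ is continuous and $a>0$. We consider the two simplest kinds of contact.

- **Smooth contact ($p=2$).** The point $x_0$ is interior to $W$, and $|r|=1-(x-x_0)^2/\ell^2+o\big((x-x_0)^2\big)$.
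- **Edge contact ($p=1$).** On one side of $x_0$, $|r|=1-|x-x_0|/\ell+o(|x-x_0|)$. On the other side the window ends, or $|r|$ is bounded away from 1.

The argon example has a smooth contact. An edge contact can occur at the threshold, or at the DM endpoint, where $\psi_{\rm SI}$ jumps to zero.

**Result 3.** *Under these assumptions, as $\mathcal E\to\infty$,*

$$\frac{\sigma_{\rm DL}}{\sigma_*}-1=\left(\frac{\mathcal E_p}{\mathcal E}\right)^{p/(2p+5)}\big(1+o(1)\big),\qquad 
\mathcal E_p=\frac{(z_\alpha+z_\beta)^2\,g_0}{c_p\,a_0\,d_0^2\,\ell^5}. \tag{4.10}$$

*Here $a_0$, $d_0$ and $g_0$ are the values of $a$, $d$ and $\bar g+\sigma_*h$ at $x_0$, and*

$$c_2=\frac{80\sqrt5}{567},\qquad c_1=\frac{625}{734832}.$$

Appendix B gives a test that attains Eq. (4.10) and a background that prevents any test from doing better. The exponents are $2/9$ and $1/7$. Asymptotically, halving the distance to the floor costs a factor $2^{9/2}\simeq23$ or $2^7=128$ in exposure.

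#### 4.3.3 Diffraction zeros

Regularity cannot simply be dropped. Suppose that the DM rate is positive at a zero $x_0$ of $F$ in the interior of $W$, as can happen for spin-dependent responses. The zeros of the Helm form factor are simple.

**Result 4.** *In this case there is no floor. At large exposure, $\sigma_{\rm DL}$ lies between two positive constants times $\mathcal E^{-2/3}$.*

*Proof.* Claim a signal if any event falls in $|x-x_0|<c\,\mathcal E^{-1/3}$. Every allowed background vanishes quadratically at $x_0$, so its expected count is below $\alpha$ for a small enough constant $c$. The expected signal is of order $\sigma\mathcal E^{2/3}$. This gives the upper bound.

For the lower bound, let $D$ be the distance to the nearest zero. The nominal background is at least $c'D^2$ and the signal is at most $C\sigma$. The logarithmic integrand in Eq. (A.1) increases with the signal and decreases with the background. It is therefore at most $\sigma H(D/\sqrt\sigma)$, where

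$$H(t)=(c't^2+C)\ln\!\left(1+\frac{C}{c't^2}\right)-C .$$

Since $H$ is integrable, the relative entropy is $O(\mathcal E\sigma^{3/2})$. Discovery requires it to be at least 5.62. ∎

This exception relies on the idealizations of Sec. 4.1 and Eq. (3.2). Finite resolution and axial neutrino scattering both fill in the zero.

### 4.4 Inelastic scattering

Results 2–4 hold for either sign of $\delta$. For a contact SI interaction, Eqs. (2.1), (2.2) and (4.2) give

$$\psi(E)=-2\pi\kappa A^2\left[\frac{E^3\bar f'(v)}{v}\left(\frac1{\mu_T^2}-\frac{\delta^2}{4E^4}\right)^2+\frac{\delta^2\bar f(v)}{E^3}\right],\qquad v=v_{\min}(E^2). \tag{4.11}$$

The first term vanishes at $E_\delta=\sqrt{\mu_T|\delta|/2}$. The speed there is $v_\delta=\sqrt{2\delta/\mu_T}$ for endothermic scattering and $v_\delta=0$ for exothermic scattering. If $E_\delta^2\in W$ and $\Delta$ is continuous at $E_\delta$, then

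$$0<\sigma_*\le\frac{E_\delta^3\,\Delta(E_\delta)}{2\pi\kappa A^2\delta^2\bar f(v_\delta)} . \tag{4.12}$$

For $\delta\neq0$, the function $h$ vanishes near $x=0$, so Eq. (3.4) implies $\int\psi\,dE=\int\psi E^{-2}dE=0$. An inelastic spectrum is thus not a neutrino spectrum, in agreement with Ref. [5]. It is, however, reproduced exactly by redistributing neutrinos in energy at fixed total flux.

### 4.5 Target complementarity

We first consider several nuclides in one detector, such as natural xenon or germanium, where the recoiling nuclide is not identified.

**Result 5.** *If the form factor of the lightest nuclide has no zero in the window, a mixed target has a positive floor for every interaction (2.4).*

*Proof.* Order the masses as $m_1<m_2<\dots$. Let $B_T(E_R)=C_TG_F^2Q_{w,T}^2F_T^2/4\pi$, where $C_T$ is the mass fraction. Let $S(E_R)$ be the total DM spectrum per unit $\sigma$. Cut it off smoothly just above the window, before any zero of $B_1$. Above threshold, define

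$$(\mathcal LU)(E_R)=\sum_{T\ge2}\frac{B_T(E_R)}{B_1(E_R)}\;U\!\left(\frac{m_T}{m_1}E_R\right).$$

Each application of $\mathcal L$ lowers the upper end of the support by at least a factor $m_2/m_1$. Hence the series $U=\sum_{n\ge0}(-\mathcal L)^n(S/B_1)$ has finitely many nonzero terms above threshold. Its sum has a Lipschitz derivative and satisfies $B_1(1+\mathcal L)U=S$.

With $u(x)=U(2x/m_1)$, this reads $\sum_TB_T\,u(m_TE_R/2)=S$. By Eq. (3.4), the deformation $2\sigma E^3u''(E^2)$ reproduces the signal. It is bounded and has compact support, so it is allowed for all sufficiently small $\sigma$. ∎

This construction establishes that the floor exists. The bound it gives can be very weak when the lightest isotope is rare.

Separate detectors behave differently, because they all measure the same function $K\phi$ at equal momentum transfer. Label single-nuclide detectors with regular signals by $j$. Absorb each one's share of the total exposure into $a_j$, and set $a_j=0$ outside its window. Define

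$$\bar h=\frac{\sum_ja_jh_j}{\sum_ja_j},\qquad I=\int\frac{\sum_ja_j(h_j-\bar h)^2}{\bar g}\,dx . \tag{4.13}$$

**Result 6.** *If $I>0$, then for every band of Sec. 3.1,*

$$\sigma_{\rm DL}=\frac{z_\alpha+z_\beta}{\sqrt{\mathcal E I}}\,\big(1+o(1)\big). \tag{4.14}$$

*Proof.* Put $\sigma=\zeta/\sqrt{\mathcal EI}$, and give each event in detector $j$ the weight $w_j=(h_j-\bar h)/\bar g$. Since $\sum_ja_jw_j=0$, neutrinos contribute nothing to the mean of the summed weights, whatever their flux. With DM the mean is $\sigma\mathcal EI$ and the variance is $\mathcal EI(1+o(1))$. By (S2) of Appendix A, a threshold on $\sum w/\sqrt{\sum w^2}$ achieves discovery at large exposure whenever $\zeta>z_\alpha+z_\beta$.

Conversely, given $\gamma>0$, choose a smooth $u$ of compact support in $x>0$ such that

$$\int\frac{\sum_ja_j(h_j-u)^2}{\bar g}\,dx=I+\int\frac{(\bar h-u)^2\sum_ja_j}{\bar g}\,dx\le(1+\gamma)I .$$

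Since $\sigma\to0$, the background $K\phi=\bar g+\sigma u$ is eventually allowed. By (S3), the limiting power against it is at most $\Phi(\zeta\sqrt{1+\gamma}-z_\alpha)$. This is below $1-\beta$ if $\zeta<z_\alpha+z_\beta$ and $\gamma$ is small. Monotonicity (S4) completes the proof. ∎

For two detectors,

$$I=\int\frac{a_1a_2}{a_1+a_2}\,\frac{(h_1-h_2)^2}{\bar g}\,dx .$$

The DM endpoint lies at $2\sqrt x=\mu_Tv_{\max}+\sqrt{\mu_T^2v_{\max}^2-2\mu_T\delta}$, which increases strictly with $\mu_T$. Suppose that both windows cover an interval just below the endpoint of the heavier target, and that its response is nonzero there. Only one $h_j$ is nonzero on that interval, so $I>0$. This holds even for SI scattering, where complementarity is weak at moderate exposure [3].

## 5 Summary and Outlook

We have derived discovery limits for the interactions of Ref. [5] with a neutrino flux of uncertain shape. Many DM spectra, including momentum-dependent ones, are exactly the spectra of non-negative neutrino fluxes. Every regular spectrum is exactly that of a bounded flux deformation. Table 2 collects the consequences.

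| Situation | Discovery limit at large exposure |
|---|---|
| Only normalizations uncertain [3, 6, 7] | $\propto\mathcal E^{-1/2}$ |
| One nuclide, smooth contact | $\sigma_*[1+(\mathcal E_2/\mathcal E)^{2/9}]$ |
| One nuclide, edge contact | $\sigma_*[1+(\mathcal E_1/\mathcal E)^{1/7}]$ |
| One nuclide, signal at a diffraction zero | of order $\mathcal E^{-2/3}$ |
| Mixed target, no diffraction zero | bounded away from zero |
| Separate targets with $I>0$ | $4.28/\sqrt{\mathcal EI}$ |

**Table 2.** All rows after the first are derived here.

The height of the floor is proportional to the width of the band, so it must be evaluated with an estimate of the shape uncertainty. For $^8$B neutrinos the shape is well measured, and inserting the normalization error would overstate the floor. The band is most appropriate for atmospheric and supernova neutrinos.

We have assumed exactly known nuclear responses and relative detector efficiencies. Errors in these can only raise the floors, and they would also limit the cancellation between targets. Eq. (4.7) holds at every exposure, but we do not claim that planned detectors reach the asymptotic regime of Eq. (4.10).

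Within this setting, a larger detector of the same kind cannot discover a cross section below $\sigma_*$ from its recoil spectrum. Doing so requires a better external measurement of the flux shape, timing or directional information [9, 16], or a second target covering the same momentum transfers.

## Appendix A: Statistical tools

We use four standard facts about Poisson processes with intensities $\mathcal E\lambda$. Here $\Phi$ is the standard normal distribution function.

**(S1)** If a test of $\lambda_0$ against $\lambda_1$ has level $\alpha$ and power at least $1-\beta$, then

$$5.62\le(1-\beta)\ln\frac{1-\beta}{\alpha}+\beta\ln\frac{\beta}{1-\alpha}\le\mathcal E\!\int\!\Big(\lambda_1\ln\frac{\lambda_1}{\lambda_0}-\lambda_1+\lambda_0\Big)dx\le\mathcal E\!\int\!\frac{(\lambda_1-\lambda_0)^2}{\lambda_0}dx . \tag{A.1}$$

The middle inequality holds because reducing the data to the outcome of a test cannot increase the relative entropy. The last follows from $\ln t\le t-1$.

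**(S2)** Let $Y=\sum_iw(x_i)$ and $V=\sum_iw(x_i)^2$, and let $\bar V=\mathcal E\int w^2\lambda\,dx$ be the variance of $Y$. If $\sup w^2/\bar V\to0$, then $V/\bar V\to1$ in probability and $(Y-\langle Y\rangle)/\sqrt V$ tends to a standard normal variable.

Indeed, for $n\ge3$ the $n$th cumulant of $Y$ is at most $\bar V\sup|w|^{n-2}$ in modulus, and ${\rm Var}\,V\le\bar V\sup w^2$. The argument applies along any sequence of allowed fluxes, so the convergence is uniform over the band.

**(S3)** Suppose that $\sup|\lambda_1/\lambda_0-1|\to0$ and $\mathcal E\int(\lambda_1-\lambda_0)^2/\lambda_1\,dx\to\zeta^2>0$. Then the best power at level $\alpha$ tends to $\Phi(\zeta-z_\alpha)$.

Expanding the log likelihood ratio shows that its means under the two hypotheses tend to $\mp\zeta^2/2$, and its variance to $\zeta^2$. It is asymptotically normal by (S2), and the Neyman–Pearson lemma gives the claim.

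**(S4)** If $\sigma$ is discoverable, so is every $\sigma'>\sigma$.

Keep each event with probability $\theta=\sigma/\sigma'$, and add independent events at $1-\theta$ times the nominal background rate. This turns the alternative $\sigma'$ into the alternative $\sigma$. It also maps allowed backgrounds to allowed backgrounds, so the test for $\sigma$ can then be applied.

## Appendix B: Derivation of the approach to the floor

We take $r\to+1$ at the contact. For $r\to-1$, reverse the signs of $w$ and $\omega$ below.

**Rescaling.** Fix $\zeta>0$ and define $\varepsilon$, $L$ and $\sigma$ by

$$L=\ell\,\varepsilon^{1/p},\qquad \zeta^2=\mathcal E\,c_p\,a_0d_0^2\,\varepsilon^2L^5/g_0,\qquad \sigma=\sigma_*(1+\varepsilon). \tag{B.1}$$

As $\mathcal E\to\infty$, we have $\varepsilon,L\to0$ and $\mathcal EL\to\infty$. By (S4), it suffices to show that $\sigma$ is eventually discoverable if $\zeta>z_\alpha+z_\beta$, and eventually not discoverable if $\zeta<z_\alpha+z_\beta$.

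Put $t=\pm(x-x_0)/L$. For $p=1$, choose the sign so that the contact side is $t>0$. For $p=2$, both sides count as the contact side. Since $\sigma h''-d=d\,[\varepsilon r+r-1]$,

$$\sigma h''-d=\varepsilon d_0\,[\,1-|t|^p+o(1)\,], \tag{B.2}$$

uniformly for bounded $t$ on the contact side.

**Kernels.** Define

$$k(t)=\frac{(5-t^2)^3}{360}\ \text{ on }|t|\le\sqrt5\quad(p=2),\qquad k(t)=\frac{t^2(5/3-t)^3}{120}\ \text{ on }0\le t\le\tfrac53\quad(p=1),$$

and $k=0$ elsewhere. In both cases $k\ge0$, and $k$ and $k'$ vanish at the ends of the support. Inside the support, $k''''=1-|t|^p$. Integration by parts gives $\int(k'')^2dt=\int k\,(1-|t|^p)\,dt$. The last integral equals

$$\frac{125\sqrt5}{360}\left(\frac{32}{35}-\frac{32}{63}\right)=c_2\qquad\text{or}\qquad\frac{(5/3)^6}{120}\left(\frac1{60}-\frac1{84}\right)=c_1 . \tag{B.3}$$

**An optimal test.** Use the weight $w(x)=k''(t)/a(x)$. For any $u$ with Lipschitz derivative, integration by parts gives $\int w\,a\,u\,dx=L^2\int k(t)\,u''(x)\,dx$. An allowed deformation has $(K\varphi)''\le d$. The mean of $Y$ without DM is therefore at most

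$$Y_{\max}=\mathcal E\int w\,a\,\bar g\,dx+\mathcal EL^2\int k(t)\,d(x)\,dx .$$

With DM, Eqs. (B.2) and (B.3) give

$$\langle Y\rangle-Y_{\max}=\mathcal EL^3\varepsilon d_0c_p\,(1+o(1)),\qquad \bar V=\mathcal EL\,c_p\,\frac{g_0}{a_0}\,(1+o(1)).$$

Hence $(\langle Y\rangle-Y_{\max})/\sqrt{\bar V}\to\zeta$. Under every hypothesis, $\bar V$ is of order $\mathcal EL\to\infty$ while $w$ stays bounded, so (S2) applies.

If $\zeta>z_\alpha+z_\beta$, choose $z\in(z_\alpha,\zeta-z_\beta)$ and claim a signal when $Y-Y_{\max}>z\sqrt V$. At large exposure this test has level below $\alpha$ and power above $1-\beta$.

**A nearly indistinguishable background.** Given $\gamma>0$, we first construct a smooth, compactly supported $\omega$ and a number $\theta>0$ such that

$$\int\omega^2dt\le(1+\gamma)\,c_p,\qquad \omega''\ge1-|t|^p+\theta\ \text{ on the contact side}. \tag{B.4}$$

At the outer ends of the support ($t=\pm\sqrt5$ or $t=5/3$), $k''$ is continuous and $k'''$ jumps upward. Beyond those ends, $1-|t|^p<0$. Thus $k''''\ge1-|t|^p$ as a distribution on the whole contact side.

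For $b>1$, the function $b^{p+2}k''(t/b)$ therefore has second derivative at least $b^p-|t|^p$ there. Its squared norm is $b^{2p+5}c_p$. If $p=1$, continue its polynomial expression to $[-2\tau,0]$, where its second derivative is $b-t$.

Now convolve with a smooth, even probability density supported in $[-\tau,\tau]$. On the contact side the result has second derivative at least $b^p-|t|^p-\tau^2$. Its squared norm tends to $b^{2p+5}c_p$ as $\tau\to0$. Taking $b$ close to 1 and then $\tau$ small gives Eq. (B.4).

Next we extend $h$ beyond the window. Since $\sigma_*<\sigma_{\rm out}$, Eq. (4.8) lets us choose $\psi$ above $\sqrt{x_2}$ so that $K\psi=h$ on $W$, with $\sigma_*|\psi|/\Delta$ bounded away from 1 above $\sqrt{x_2}$. We set $h=K\psi$ for all $x\ge x_1$ and define

$$u=\sigma h-\varepsilon d_0L^2\,\omega(t),\qquad u''=\sigma h''-\varepsilon d_0\,\omega''(t).$$

Choose $t_1\ge2$ so that $\omega$ vanishes for $|t|\ge t_1$. For small $\varepsilon$, we check that $|u''|\le d$ in three regions.

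1. On the contact side with $|t|\le t_1$, Eqs. (B.2) and (B.4) give $u''<d$. Also $u''=d_0+o(1)>-d$.
2. In the rest of a small fixed neighborhood on the contact side, $0<r\le1-\varepsilon|t|^p/2\le1-\varepsilon$. Thus $0<u''=(1+\varepsilon)\,r\,d<d$.
3. Everywhere else, $|r|$ is bounded away from 1 and $u''/d=r+O(\varepsilon)$.

The deformation equal to $2E^3u''(E^2)$ for $E^2\ge x_1$, and zero below, is therefore allowed. It gives the background $\lambda_0=a(\bar g+u)$. For $\lambda_1=a(\bar g+\sigma h)$ we have $\lambda_1/\lambda_0\to1$ uniformly, and

$$\mathcal E\int\frac{(\lambda_1-\lambda_0)^2}{\lambda_1}\,dx\le\frac{\mathcal E\,a_0d_0^2\varepsilon^2L^5}{g_0}\int\omega^2dt+o(1)\le(1+\gamma)\,\zeta^2+o(1).$$

If $\zeta<z_\alpha+z_\beta$ and $\gamma$ is small, (S3) shows that no test reaches power $1-\beta$ at large exposure. Solving Eq. (B.1) for $\varepsilon$ at $\zeta=z_\alpha+z_\beta$ gives Eq. (4.10). ∎
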